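# Resonance fluorescence of dipole-dipole interacting two-level emitters beyond the secular approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the resonance fluorescence spectrum of $N$ laser-driven two-level emitters with equal dipole-dipole couplings in the Dicke limit. For large $N$ we make no secular approximation. We allow any Rabi frequency $2\Omega$ above the cooperative threshold and any ratio of the coupling $\delta$ to the collective decay rate $N\gamma$. We prove that the inelastic spectrum converges to a narrow central line and infinitely many continuous bands, and we give their shapes. The $k$th band extends from $k\sqrt{\nu_0(\nu_0-\delta)}$ to $k\sqrt{\nu_0(\nu_0+\delta)}$, where $\nu_0^2=4\Omega^2-N^2\gamma^2/4$. For finite $N$ and strong driving we obtain the exact sidebands for every $\delta/\gamma$. The $2N+1$ lines predicted earlier are resolved only when $\delta$ reaches the order of $N^3\gamma$, rather than $N\gamma$. For $\gamma\ll\delta\ll N^3\gamma$ each sideband is a smooth parabola of width $\delta$.

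## I. Introduction

A strongly driven two-level atom emits the Mollow triplet [1]. A Dicke ensemble [2] of non-interacting atoms emits the same triplet with an intensity proportional to $N^2$ [3]. When the drive is comparable to the collective decay rate, the mean-field motion above a threshold consists of closed orbits, all with the same frequency [4]. The spectrum then has sharp lines at the harmonics of that frequency [4,5]. This regime is now called a boundary time crystal [6], and Tindall recently constructed its oscillating modes, with controlled errors, for Hamiltonians linear in the spin [7]. The transition has also been studied experimentally in free space [8].

Less is known once dipole-dipole interactions are included. For equal couplings the steady state is exactly solvable [9], the light below threshold has been analysed [10], and the mean-field orbits remain closed [6]. Broadened sidebands have been predicted for atomic arrays [11]. The closest work is that of Bardetski and Macovei [12]. Using the secular approximation under the stated condition $2\Omega>\delta\gg N\gamma$, they found a spectrum of $2N+1$ Lorentzians and proposed counting the emitters from it. They also conjectured that, in larger ensembles, overlapping lines merge into two sidebands of width close to $\delta$.

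Here we solve the same model in two wider regimes. For large $N$ we obtain the entire spectrum above threshold, without expanding in $\delta/\Omega$ or $N\gamma/\Omega$. The interaction makes the orbit frequency vary strictly monotonically across the family of orbits, so each harmonic becomes a band with edges known in closed form. For finite $N$ and strong driving we remove the condition on $\delta/\gamma$. This proves the conjecture of Ref. [12] in the strong-drive limit, gives the shape of the merged sideband, and corrects the resolution criterion by a factor of order $N^2$. To our knowledge these results are new. All derivations are analytic.

Section II sets up the model and its classical orbits. Section III gives the spectrum, Sec. IV discusses it, and Sec. V summarizes. The longer proofs are in the Appendices.

## II. Theoretical framework

We consider $N\ge2$ emitters in the symmetric subspace, which carries spin $j=N/2$. In the frame rotating at the laser frequency $\omega_L$, with $\hbar=1$,

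$$
\dot\rho=-i[H,\rho]+\gamma\Big(S^-\rho S^+-\tfrac12\{S^+S^-,\rho\}\Big),\qquad
H=\Delta S_z+\Omega(S^++S^-)-\tilde\delta S^+S^- . \tag{1}
$$

Here $\tilde\delta=\delta/(N-1)$, $\Delta=\omega_0-\omega_L+\tilde\delta$, and $\omega_0$ is the transition frequency. This is the model of Ref. [12] before the secular approximation. The inelastic steady-state spectrum, at an offset $\omega$ from the laser, is

$$
S(\omega)={\rm Re}\int_0^\infty d\tau\, e^{i\omega\tau}\Big[\langle S^+S^-(\tau)\rangle-|\langle S^-\rangle|^2\Big]. \tag{2}
$$

Reversing the signs of $\delta$ and $\Delta$ mirrors the spectrum, so we take $\delta>0$. We use the parameters

$$
g=\frac{N\gamma}{2},\quad \chi=N\tilde\delta,\quad \eta=N\Delta,\quad K=g-i\chi,\quad a=-\frac{2i\Omega}{K},\quad \nu_0=\sqrt{4\Omega^2-g^2}. \tag{3}
$$

For large $N$, $\chi\simeq\delta$. A bar denotes complex conjugation. Observables evolve with the generator

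$$
\mathcal GA=i\Delta[S_z,A]+\frac KN[S^+,A](S^--ja)+\frac{\bar K}N(S^+-j\bar a)[A,S^-]. \tag{4}
$$

The steady state, known from Ref. [9] and verified in Appendix B, is

$$
\rho_s\propto ff^\dagger,\qquad f=\Big(1-\frac{S^-}{ja}\Big)^{-1-\beta},\qquad \beta=\frac{i\eta}{K}. \tag{5}
$$

The system is above threshold when $|a|>1$, that is, when $\nu_0>\chi$.

The classical spin is a unit vector $\mathbf n$. With $w=n_x-in_y$ and $z=n_z$, it obeys

$$
\dot w=Kz(w-a),\qquad \dot z=-{\rm Re}\,[K(w-a)\bar w]. \tag{6}
$$

Above threshold we define real coordinates $\sigma$ and $c$ by

$$
u\equiv\ln(1-w/a)=K(\sigma+ic). \tag{7}
$$

Then $\dot\sigma=z$ and $\dot c=0$; a first integral of this kind appears in Refs. [4,6].

Since ${\rm Re}\,(1+wu''/u')={\rm Re}\,(1-w/a)^{-1}>0$, the image of the disk $|w|\le1$ is convex and its boundary has positive curvature. Each $c$ in an interval $(c_-,c_+)$ therefore defines one chord $\sigma_1\le\sigma\le\sigma_2$. The spin runs along the chord in the upper hemisphere and returns in the lower one. The values $c_\pm$ are nondegenerate extrema of $c$ on the sphere, attained at two fixed points.

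Measuring time from the turning point $\sigma_1$, we write the period and the harmonics of an orbit as

$$
T(c)=\frac{2\pi}{\nu(c)}=2\int_{\sigma_1}^{\sigma_2}\frac{d\sigma}{\sqrt{1-|w|^2}},\qquad
w(t)=\sum_k w_k(c)\,e^{-ik\nu(c)t}. \tag{8}
$$

The function $w(t)$ is even, so $w_{-k}=w_k$. In Appendix A we prove that $\nu$ is smooth on $[c_-,c_+]$ and that

$$
\nu'(c)>0,\qquad \nu(c_\pm)=\nu_\pm\equiv\sqrt{\nu_0(\nu_0\pm\chi)}. \tag{9}
$$

Let $d\mathbf n$ be the normalized area, equal to $d^2w/(4\pi|z|)$ on each hemisphere. By Eq. (7), the classical counterpart of the state (5) is

$$
\big|(1-w/a)^{-1-\beta}\big|^2d\mathbf n=\frac{\Omega^2}{\pi}\,e^{2\eta c}\,dt\,dc. \tag{10}
$$

We call its normalized version $d\mu$. It distributes the orbits with the density

$$
m(c)=\frac{T(c)e^{2\eta c}}{Z},\qquad
Z=\int Te^{2\eta c}dc=\frac{\pi}{\Omega^2}\,{}_2F_1\!\left(1+\beta,1+\bar\beta;\tfrac32;|a|^{-2}\right). \tag{11}
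$$

The last equality follows by expanding the left side of Eq. (10) in $w$ and $\bar w$ and using $\int|w|^{2n}d\mathbf n=n!/(3/2)_n$.

## III. The collective resonance fluorescence spectrum

### A. Large ensembles at any drive above threshold

We let $N\to\infty$ at fixed $\Omega,g,\chi>0$ and fixed real $\eta$, with $\nu_0>\chi$. The ratios of the drive, the interaction and the collective decay rate are thus arbitrary. Both $\Delta=0$ and the bare resonance $\omega_L=\omega_0$ are included.

**Result 1.** (i) For every $\omega\ne0$ that is not an edge $k\nu_\pm$,

$$
\frac{S(\omega)}{j^2}=S_b(\omega)+O(N^{-1/3}\ln N),\qquad
S_b(\omega)=\pi\sum_{k\neq0}\frac{m(c)\,|w_k(c)|^2}{|k|\,\nu'(c)}\bigg|_{k\nu(c)=\omega}. \tag{12}
$$

The $k$th term is present only when $\nu_-<\omega/k<\nu_+$.

(ii) At fixed $\omega/\gamma$, $S(\omega)/j^2=S_0(\omega)+O(1)$. The central line $S_0$ has a height of order $N$ and is given by

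$$
S_0(\omega)=\sum_{n\ge1}\Big|\int m\,\phi_nw_0\,dc\Big|^2\frac{\Gamma_n}{\Gamma_n^2+\omega^2}. \tag{13}
$$

Here the $\phi_n$ are the nonconstant bounded eigenfunctions, orthonormal with weight $m$, of

$$
-(m\mathcal D\phi_n')'=N\Gamma_n\,m\phi_n,\qquad
\mathcal D(c)=\frac gT\int_0^T\frac{z^2\,dt}{|Kw+2i\Omega|^2}. \tag{14}
$$

(iii) These terms exhaust the spectrum: $\int|S/j^2-S_b-S_0|\,d\omega\to0$. The elastic intensity $|\langle S^-\rangle|^2/j^2$ tends to $|\int mw_0\,dc|^2$.

The proof is in Appendices B and C. The spectrum (2) is not smoothed by any detector filter in these statements. Equation (14) extends the orbit diffusion of Refs. [4,7] to interacting emitters.

### B. Any number of emitters at strong drive

Now fix $N,\delta,\gamma,\Delta$ and let $\Omega\to\infty$. Equation (5) gives $\rho_s\to1/(N+1)$. Write $\mathcal G=2i\Omega[S_x,\cdot\,]+\mathcal G_1$, where $\mathcal G_1$ is independent of $\Omega$ and $[S_x,\cdot\,]$ has integer eigenvalues $q$. We work with operators modulo constants. By the Schur complement formula, the resolvent at $\omega=-2q\Omega+x$ tends to that of $\mathcal G_1$ projected on the sector $q$.

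This projection averages $\mathcal G_1$ over rotations about the $x$ axis. It removes $\Delta$ and turns the interaction into $-\tilde\delta S_x^2/2$ plus a constant. It also makes the dissipator diagonal on spherical tensor operators of rank $\ell$, with decay rate $\gamma[\ell(\ell+1)+q^2]/4$ (see also Ref. [13]).

The operator $S^-$ has rank one. Its $q=0$ part, $S_x$, has weight $N(N+2)/12$ and gives the usual central Lorentzian of half-width $\gamma/2$. Its $q=\mp1$ parts each have weight $N(N+2)/24$. In those sectors the projected generator is $-\mathsf A\pm i\mathsf X$, where

$$
\mathsf A={\rm diag}(\gamma_1,\dots,\gamma_N),\qquad \gamma_\ell=\frac\gamma4(\ell^2+\ell+1),\qquad \mathsf X=\frac{\tilde\delta}2\{S_x,\cdot\,\}. \tag{15}
$$

The Hermitian matrix $\mathsf X$ has $N$ eigenvalues, spaced by $\tilde\delta$ from $-\delta/2$ to $\delta/2$.

To find $\mathsf X$ in the tensor basis, take the spherical harmonics $Y_\ell$ with index $q=\pm1$ about the $x$ axis. With $\nabla$ the tangential gradient, they satisfy

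$$
n_xY_\ell=\alpha_\ell Y_{\ell+1}+\alpha_{\ell-1}Y_{\ell-1},\qquad
\nabla_xY_\ell=-\ell\alpha_\ell Y_{\ell+1}+(\ell+1)\alpha_{\ell-1}Y_{\ell-1},
$$

where $\alpha_\ell^2=\ell(\ell+2)/[(2\ell+1)(2\ell+3)]$. The anticommutator formula (B1) then shows that $\mathsf X$ is tridiagonal with zero diagonal. The product of its two entries between ranks $\ell$ and $\ell+1$ is

$$
b_\ell^2=\frac{\tilde\delta^2}{4}\,\alpha_\ell^2\,(N-\ell)(N+\ell+2). \tag{16}
$$

Inverting the tridiagonal matrix, a standard step for spin master equations [14], gives part (i) below.

**Result 2.** (i) For all $N,\delta,\gamma,\Delta$,

$$
\lim_{\Omega\to\infty}S(\pm2\Omega+x)=\frac{N(N+2)}{24}\,{\rm Re}\,G_1(x),\qquad
G_\ell=\frac1{\gamma_\ell-ix+b_\ell^2G_{\ell+1}}. \tag{17}
$$

The fraction ends at $\ell=N$, because $b_N=0$.

(ii) Let $x_n-i\lambda_n$ be the $N$ poles of $G_1$. Call the lines resolved if the intervals $(x_n-\lambda_n,x_n+\lambda_n)$ are disjoint. Then

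$$
\delta\ge\frac{\gamma N(N^2+3N+5)}{12}\ \text{ is necessary},\qquad \delta\ge\gamma(N^3-1)\ \text{ is sufficient}. \tag{18}
$$

(iii) If $\delta/\gamma\to\infty$ and $\delta/(N^3\gamma)\to0$, then for each fixed $x/\delta\in(-\frac12,\frac12)$ the sideband (17) is asymptotically

$$
\frac{\pi N^2}{16\,\delta}\Big(1-\frac{4x^2}{\delta^2}\Big). \tag{19}
$$

This parabola carries the whole weight of the sideband.

To prove (ii), note that $\lambda_n+ix_n$ are the eigenvalues of $\mathsf A-i\mathsf X$. Hence $|x_n|\le\delta/2$ and

$$
\sum_n\lambda_n={\rm Tr}\,\mathsf A=\frac{\gamma N(N^2+3N+5)}{12}.
$$

Order the $x_n$. Disjoint intervals require $x_{n+1}-x_n\ge\lambda_n+\lambda_{n+1}$, and summing over $n$ gives the necessary condition.

The sufficient condition is equivalent to $\tilde\delta\ge4\gamma_N=4\|\mathsf A\|$. The disks of radius $\gamma_N$ around the eigenvalues of the normal matrix $-i\mathsf X$ are then disjoint. By the Bauer–Fike theorem and continuity, each holds one eigenvalue of $\mathsf A-i\mathsf X$. Thus $\lambda_n\le\gamma_N$ and $x_{n+1}-x_n\ge2\gamma_N$, so the lines are resolved.

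Part (iii) is proved in Appendix D.

## IV. Results and Discussion

**The bands.** Result 1 replaces the sharp harmonics of the non-interacting ensemble by bands on the intervals $\pm k[\nu_-,\nu_+]$. Each $w_k$ is analytic in $c$, so a band that is present fills its interval apart from isolated zeros. The first band is present, because small orbits around the fixed points are harmonic.

In fact infinitely many bands are present. Suppose that on some orbit $w(t)$ were an even trigonometric polynomial of degree $n\ge1$, and continue it to $e^{i\nu t}\to\infty$. Then $z=\dot w/[K(w-a)]$ would stay bounded, while $z^2=1-w\bar w$ would grow like $e^{2in\nu t}$. This is impossible.

The intervals $k$ and $k+1$ overlap when $\chi/\nu_0>(2k+1)/(2k^2+2k+1)$. For $\chi>3\nu_0/5$ they therefore cover all of $|\omega|\ge\nu_-$. As the threshold is approached, $\nu_-\to0$ while $\nu_+\to\sqrt2\chi$. The secular approximation contains none of these features. For example, when $g\ll\Omega$ and $\delta=1.6\,\Omega$, it places the sideband between $1.2\,\Omega$ and $2.8\,\Omega$. Equation (9) gives $0.89\,\Omega$ and $2.68\,\Omega$.

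**Agreement of the two results.** For $|K|\ll\Omega$ and $\eta=0$, the measure $\mu$ becomes uniform and the orbits become circles of constant $n_x$. Then $\nu\simeq2\Omega-\chi n_x/2$ and $|w_{\pm1}|^2\simeq(1-n_x^2)/4$, so Eq. (12) reduces to the parabola (19). Likewise, Eq. (14) becomes Legendre's equation with $\Gamma_1=\gamma/2$. At $\delta=0$, Eq. (17) gives the Mollow half-width $3\gamma/4$.

**The $2N+1$ lines.** The spectrum of Ref. [12] follows from Eq. (17) when $\mathsf A$ is a small perturbation of $\mathsf X$. One then keeps only the diagonal elements of $\mathsf A$ in the eigenbasis of $\mathsf X$. The neglected elements transfer coherence between neighbouring transitions. They are of order $N^2\gamma$, whereas the line spacing is $\delta/(N-1)$, and this is the origin of the scale $N^3\gamma$. A similar loss of fine structure is known for the damped nonlinear oscillator [15].

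The distinction is minor for the ensembles with $N\le5$ plotted in Ref. [12]. For $N=100$, however, resolving the lines requires $\delta>8\times10^4\gamma$.

**Measuring the emitter number.** Where the lines cannot be counted, the edges of the first band can be used instead. Inverting Eq. (9) gives, for large $N$,

$$
\nu_0^2=\frac{\nu_+^2+\nu_-^2}{2},\qquad
\delta\simeq\frac{\nu_+^2-\nu_-^2}{2\nu_0},\qquad
N\simeq\frac2\gamma\sqrt{4\Omega^2-\nu_0^2}. \tag{20}
$$

These relations do not depend on $\eta$. They are most sensitive to $N$ when the drive is comparable to $N\gamma$.

**Scope.** Like Ref. [12], we assume equal couplings, purely collective decay and symmetric states. Result 1 does not cover the threshold itself or detunings of order $N\gamma$, and its pointwise error is not uniform near the band edges. In Result 2 the limit $\Omega\to\infty$ is taken first.

## V. Summary

We have obtained the large-$N$ fluorescence spectrum of dipole-dipole interacting emitters at every drive above the cooperative threshold, without the secular approximation. It consists of an elastic peak, a narrow central line, and continuous bands whose edges determine the coupling and the emitter number. At strong drive we have also found the exact sidebands for every $N$ and $\delta/\gamma$. They are parabolic for $\gamma\ll\delta\ll N^3\gamma$ and split into $2N$ resolved lines when $\delta$ is of order $N^3\gamma$.

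## Appendix A: Monotonicity of the orbit frequency

Equation (11) gives the Laplace transform of the period. We use it to identify the period with the solution of a wave equation, and then apply a positivity argument of the type used in Ref. [16].

Keep $K$ fixed and vary $\Omega$ through $\sin\theta=|K|/2\Omega$. Put $s=\chi/|K|\in(0,1)$ and $\lambda=-2\eta/|K|$. Then $\beta+\bar\beta=s\lambda$ and $(\beta-\bar\beta)^2=-\lambda^2(1-s^2)$. Define

$$
\psi=\sin\theta\,(\cos\theta)^{1+s\lambda}\,{}_2F_1\!\left(1+\beta,1+\bar\beta;\tfrac32;\sin^2\theta\right)
=\int\frac{\Omega\cos\theta}{\nu}\,e^{\lambda\xi}\,d\xi, \tag{A1}
$$

where $\xi=s\ln\cos\theta-|K|c$ and the second equality is Eq. (11). The hypergeometric equation becomes

$$
\psi_{\theta\theta}=\big[\lambda^2(1+s^2\tan^2\theta)+s\lambda\sec^2\theta\big]\psi,\qquad \psi(0)=0,\quad\psi_\theta(0)=1.
$$

Introduce $\vartheta$ by $\tan\vartheta=s\tan\theta$, so that $\sin\vartheta=\chi/\nu_0$. Let $R=\int_0^\theta\sec\vartheta\,d\theta$, and in this Appendix let primes denote $d/dR$. With

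$$
v=\frac{s^2+(1-s^2)\sin^2\vartheta}{2s},\qquad p_\pm=v(1\pm\sin\vartheta),
$$

we have $\vartheta'=2v\cos\vartheta$, and the equation reads

$$
\psi''+(p_+-p_-)\psi'=\big[\lambda^2+(p_++p_-)\lambda\big]\psi. \tag{A2}
$$

Let $\partial_\pm=\partial_R\pm\partial_\xi$. In the wedge $|\xi|\le R$, let $P(R,\xi)$ solve

$$
\partial_+\partial_-P+p_+\partial_+P-p_-\partial_-P=0,\qquad
P(R,\pm R)=P_\pm\equiv\tfrac12\sqrt{1\pm\sin\vartheta}. \tag{A3}
$$

This linear Goursat problem has smooth coefficients and data, so it has a solution smooth up to the edges.

Insert $\int_{-R}^RPe^{\lambda\xi}d\xi$ into Eq. (A2) and integrate by parts. The bulk terms vanish by Eq. (A3). The boundary terms are $2(P_\pm'\mp p_\mp P_\pm)e^{\pm\lambda R}$, and they vanish too. The initial values also agree, so this integral equals $\psi$ for all real $\lambda$. Uniqueness of the Laplace transform gives

$$
\nu=\frac{\Omega\cos\theta}{P(R,\xi)},\qquad |\xi|\le R.
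$$

Since $2\Omega\cos\theta=\sqrt{\nu_0^2-\chi^2}$, the edge values are $\nu_\pm$. As $\xi$ decreases with $c$, it remains to show that $P_\xi>0$.

Equation (A3) factorizes as

$$
(\partial_+-p_-)(\partial_-+p_+)P=\kappa P,\qquad
\kappa=p_+'-p_+p_-=p_+\Big(\frac{v'}v+p_-\Big)>0.
$$

Put $Y=(\partial_-+p_+)P$, $U=P_\xi$ and $W=Y_\xi$. The coefficients do not depend on $\xi$, so

$$
(\partial_-+p_+)U=W,\qquad(\partial_+-p_-)W=\kappa U. \tag{A4}
$$

On the left edge $\xi=-R$ we have $Y=0$. Hence $\partial_-Y=0$ and $W=\kappa P/2>0$ there.

On the right edge $\partial_+P=p_-P$, so $\partial_+(Y/P)=\kappa$ and $Y=P\int_0^R\kappa\,dR$. It follows that

$$
2U=\partial_+P-\partial_-P=\Big(p_-+p_+(0)+\int_0^Rp_+p_-\,dR\Big)P>0.
$$

In particular, $U$ and $W$ are both positive at the vertex. Suppose one of them first vanishes at some $R>0$. Integrate the first of Eqs. (A4) along its characteristic from the right edge, and the second from the left edge. The initial values are positive and the sources are nonnegative, so both functions are strictly positive at that $R$. This contradiction proves $P_\xi>0$, and with it Eq. (9).

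## Appendix B: Reduction to an equation on the sphere

Below, $C$ and the constants in $O(\cdot)$ are independent of $N$. Except in the first two steps, we assume the setting of Result 1.

**The steady state.** For a function $\phi$ of $S^-$ one has $[S^+,\phi]=2\phi'S_z-S^-\phi''$ and $[S_z,\phi]=-S^-\phi'$. These give $[(S^--ja)f,S^+]=\beta\{S_z,f\}$. Equation (1) can be written as

$$
\dot\rho=-i\Delta[S_z,\rho]+\Big(\frac KN\big[(S^--ja)\rho,S^+\big]+{\rm H.c.}\Big).
$$

For $\rho=ff^\dagger$ the bracket equals $i\Delta[S_z,\rho]$, which verifies Eq. (5).

**Coherent states.** Following Refs. [17,7], let $Q(h)=(N+1)\int h(\mathbf n)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n$. Then $\|Q(h)\|\le\|h\|_\infty$ and ${\rm Tr}\,Q(h)=(N+1)\int h\,d\mathbf n$. With $\mathbf L=-i\mathbf n\times\nabla$,

$$
[S_i,Q(h)]=Q(L_ih),\qquad \{S_i,Q(h)\}=Q\big((N+2)n_ih-\nabla_ih\big). \tag{B1}
$$

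To check this, note that $E=|\mathbf n\rangle\langle\mathbf n|$ obeys $[S_i,E]=-L_iE$ and $\{S_i,E\}=Nn_iE+\nabla_iE$. These identities are elementary for one emitter and extend to $N$ emitters by the product rule. Integration by parts gives Eq. (B1).

In particular $S^-=(j+1)Q(w)$. Substituting Eq. (B1) into Eq. (4) gives the exact relation $\mathcal GQ(h)=Q(Vh+Dh/N)$, with

$$
\begin{aligned}
V&=\tfrac12K(w-a)L_+-\tfrac12\bar K(\bar w-\bar a)L_-,\\
D&=i\eta L_z+K\big[w-\tfrac12(L_-+\nabla_-)\big]L_+-\bar K\big[\bar w+\tfrac12(L_+-\nabla_+)\big]L_- .
\end{aligned} \tag{B2}
$$

Here $L_\pm=L_x\pm iL_y$ and $\nabla_\pm=\nabla_x\pm i\nabla_y$. Since $L_+w=2z$ and $L_-w=0$, the vector field $V$ generates the flow (6).

**Steady-state averages.** By Eq. (B1), multiplying $Q(h)$ by $S^-/j$ or $S^+/j$ gives $Q(wh)$ or $Q(\bar wh)$, with a norm error $O(\|h\|_{C^1}/N)$. Also $\|S^\pm/j\|\le1+1/N$. A product of $n$ such factors therefore produces an error of at most $Cn^2(1+1/N)^n\|h\|_{C^1}/N$. Because $|a|>1$, these errors can be summed over the power series of $f$ and $f^\dagger$. Taking traces gives

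$$
\begin{aligned}
{\rm Tr}\,\rho_sQ(h)&=\int h\,d\mu+O(\|h\|_{C^1}/N),\\
j^{-1}{\rm Tr}\,\rho_sS^+Q(h)&=\int\bar wh\,d\mu+O(\|h\|_{C^1}/N).
\end{aligned} \tag{B3}
$$

The power series also bound $\|f\|$ and $\|f^{-1}\|$ uniformly for large $N$. Hence $C^{-1}\le(N+1)\rho_s\le C$.

**Relaxation.** Let $\|A\|_s^2={\rm Tr}\,\rho_s(A^\dagger A+AA^\dagger)$. This norm is uniformly equivalent to the normalized Hilbert–Schmidt norm $\|A\|_2$. We use the identity

$$
\mathcal G(A^\dagger A)-A^\dagger\mathcal GA-(\mathcal GA^\dagger)A=\gamma[S^-,A]^\dagger[S^-,A],
$$

for both $A$ and $A^\dagger$. Along the evolution it gives

$$
\frac d{dt}\|A\|_s^2\le-\frac\gamma C\Big(\|[S^-,A]\|_2^2+\|[S^+,A]\|_2^2\Big).
$$

The form in brackets is diagonal on spherical tensors. Its values are $2[\ell(\ell+1)-q^2]$, which is at least $2$ for $\ell\ge1$.

If ${\rm Tr}\,\rho_sA=0$, subtracting a constant from $A$ can only increase $\|A\|_s$. Such an $A$ therefore decays at a rate of at least $\gamma/C$. On these operators $\|(-i\omega-\mathcal G)^{-1}\|_s\le CN$ for all real $\omega$.

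**The spectrum.** Put $\mathcal P=-i\omega-V-D/N$. Suppose a smooth function $F$ satisfies $\mathcal PF=w+{\rm const}+r$. Apply $Q$, subtract the steady-state means, and use the resolvent bound and Eq. (B3). The quantum regression theorem then gives

$$
\frac{S(\omega)}{j^2}={\rm Re}\int\Big(\bar w-\int\bar w\,d\mu\Big)F\,d\mu+O\Big(\frac{\|F\|_{C^1}}N+N\|r\|_\infty\Big). \tag{B4}
$$

## Appendix C: The central line and the bands

By Appendix A, $T$ is a smooth positive function on the whole sphere, so $TV$ generates a smooth circle action. Orbit averages of smooth functions are smooth in $c$ up to the nondegenerate extrema $c_\pm$. Away from the fixed points we use the coordinates $c$ and $\varphi=\nu t$.

By Eq. (B2), the coefficient of $\partial_c^2$ in $D$ is

$$
g|L_+c|^2-{\rm Re}\,(KL_+c\,\nabla_-c),\qquad\text{where}\quad KL_+c=-\frac{iz}{w-a}.
$$

The second term is odd in $z$. The orbit average of the coefficient is therefore the function $\mathcal D(c)$ of Eq. (14). It is positive inside the interval and has simple zeros at $c_\pm$.

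### 1. The central line

For a function $F(c)$, the orbit average of $DF$ has the form $D_0F=\mathcal DF''+BF'$, with some smooth function $B(c)$. Since $VF=0$, stationarity gives ${\rm Tr}\,\rho_sQ(DF)=0$. Equation (B3) then gives $\int mD_0F\,dc=0$ for every $F$. Hence $D_0F=m^{-1}(m\mathcal DF')'$.

This operator is of Legendre type. Its spectrum is discrete, and its kernel consists of the constants. At fixed $N\omega$, let $F_0$ be the bounded solution with zero mean of

$$
(-iN\omega-D_0)F_0=w_0-\int mw_0\,dc.
$$

It is smooth up to the ends: integrating $(m\mathcal DF_0')'$ from an end and dividing by $m\mathcal D$ gains one derivative each time.

The function $h=w-w_0+(D-D_0)F_0$ has zero orbit average. So $F_1=-T^{-1}\int_0^Tt\,h(\mathbf n(t))\,dt$ is smooth and solves $-VF_1=h$. For $F=NF_0+F_1$ the residual is $r=O(1/N)$, and the error in Eq. (B4) is $O(1)$. Expanding $F_0$ in the $\phi_n$ gives Result 1(ii).

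### 2. The bands

Fix $\omega$ as in Result 1(i) and put $\epsilon=N^{-1/3}$. By Eq. (9), only finitely many $k$ have a resonant orbit, defined by $k\nu(c_k)=\omega$. These orbits are distinct and avoid the fixed points. Near each of them we use $X=k\nu(c)-\omega$ as a coordinate. The construction below is that of a viscous critical layer in hydrodynamics [18].

Let $\mathcal S^n$ be the class of $\epsilon$-dependent smooth functions that obey

$$
|\partial_X^l\partial_\varphi^{l'}h|\le C_{ll'}(\epsilon+|X|)^{n-l}
$$

near each resonant orbit, and whose derivatives of all orders are uniformly bounded elsewhere. Then $D\mathcal S^n\subset\mathcal S^{n-2}$ and $\epsilon\mathcal S^{n-1}\subset\mathcal S^n$.

We claim that for each $h\in\mathcal S^0$ there is $F\in\mathcal S^{-1}$ with $\mathcal PF-h\in\epsilon\mathcal S^0$. Use smooth cutoffs in $c$ to split $h$ into two kinds of terms. Resonant terms have the form $h_k(X)e^{-ik\varphi}$ and are supported near $c_k$. The nonresonant remainder has no $k$th harmonic near $c_k$.

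*Nonresonant terms.* For a nonresonant $h\in\mathcal S^n$, the equation $(-i\omega-V)F=h$ is solved by

$$
F=\frac1{1-e^{i\omega T}}\int_0^Te^{i\omega t}h(\mathbf n(t))\,dt .
$$

Near $c_k$ we may subtract $e^{ik\nu t}$ from $e^{i\omega t}$, which cancels the simple zero of the denominator. Thus $F\in\mathcal S^n$ and $\mathcal PF-h\in\epsilon^3\mathcal S^{n-2}$.

*Resonant terms.* Let $b=k^2\nu'(c_k)^2\mathcal D(c_k)>0$, and solve $(iX-b\epsilon^3\partial_X^2)F_k=h_k$ on the real line. With $F_k=\int e^{-iXt}\hat F(t)\,dt$, the unique tempered solution is

$$
\hat F(t)=\int_{-\infty}^te^{-b\epsilon^3(t^3-t'^3)/3}\,\hat h(t')\,dt'. \tag{C1}
$$

To see that $F_k\in\mathcal S^{-1}$, rescale to $\epsilon=1$. Dividing a source in $\mathcal S^n$ by $1+iX$ gives a function in $\mathcal S^{n-1}$ that solves the equation up to an error in $\mathcal S^{n-1}$. Repeating this leaves a source of arbitrarily negative order. Its Fourier transform has arbitrarily many rapidly decreasing derivatives. The same is then true of $\hat F$, because $t^3-t'^3\ge(t-t')^3/4$ and $\hat F'=\hat h-bt^2\hat F$. The remaining part of the solution therefore decays, with all its derivatives, as an arbitrarily high power of $X$.

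Multiply $F_k$ by a smooth cutoff equal to one on the support of $h_k$. Modulo $\epsilon^3\mathcal S^{-2}$,

$$
\mathcal P(F_ke^{-ik\varphi})-h_ke^{-ik\varphi}=-\epsilon^3\tilde A(\varphi)\,F_k''\,e^{-ik\varphi}.
$$

Here $\tilde A$ is the coefficient of $\partial_X^2$ in $D$ on the resonant orbit, minus its mean $b$. The right side lies in $\epsilon^3\mathcal S^{-3}$ and is nonresonant, because $\tilde A$ has zero mean. The previous step removes it by a correction in $\epsilon^3\mathcal S^{-3}$, with an error in $\epsilon^6\mathcal S^{-5}$. All the errors lie in $\epsilon\mathcal S^0$, which proves the claim.

Now apply the claim four times, first to $h=w$ and then to the successive errors. This gives $F\in\mathcal S^{-1}$ with $r=O(\epsilon^4)$, so both errors in Eq. (B4) are $O(\epsilon)$. The last three iterations, and the correction just described, have $L^1$ norm $O(\epsilon\ln\epsilon^{-1})$.

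In the first iteration $h_k$ is independent of $\epsilon$. Tested against a smooth function of compact support, Eq. (C1) then gives

$$
F_k=h_k\Big[\pi\delta(X)-i\,{\rm p.v.}\frac1X\Big]+O(\epsilon^3),
$$

where $\delta(X)$ is the Dirac function. The principal values and the nonresonant terms contribute only imaginary parts to the integral in Eq. (B4). The Dirac functions give Eq. (12), which proves Result 1(i).

### 3. The total weight

Equation (B3) gives the elastic intensity. It also shows that $\int S\,d\omega/j^2$ tends to $\pi$ times the variance of $w$ under $\mu$. By Parseval's identity this limit equals $\int(S_0+S_b)\,d\omega$.

Since $S\ge0$, dominated convergence shows that the positive part of $S_0+S_b-S/j^2$ has an integral tending to zero. For $|\omega|<\nu_-$ we use part (ii) in the variable $N\omega$, and elsewhere we use part (i). The total weights agree in the limit, so the integral of the negative part also tends to zero. This proves Result 1(iii).

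## Appendix D: The parabolic sideband

Use units in which $\delta/2=1$ and put $\varepsilon=\gamma/2\delta$. Then

$$
\gamma_\ell=\varepsilon(\ell^2+\ell+1),\qquad
b_\ell^2=\alpha_\ell^2\,\frac{(N-\ell)(N+\ell+2)}{(N-1)^2},\qquad
\alpha_\ell^2=\frac14-\frac{3}{4(2\ell+1)(2\ell+3)}.
$$

The hypotheses are $\varepsilon\to0$ and $\varepsilon N^3\to\infty$. We can therefore choose an integer $M$ with $M/N\to0$, $\varepsilon M^2\to0$ and $\varepsilon M^3\to\infty$. Fix $|x|<1$.

Each step $G\mapsto1/(\gamma_\ell-ix+b_\ell^2G)$ maps the right half-plane into itself and does not increase hyperbolic distances. Its fixed point depends smoothly on $(\gamma_\ell,b_\ell^2)$ near $(0,\frac14)$, where it equals $\zeta=2(\sqrt{1-x^2}+ix)$.

**A truncated fraction.** Let $\tilde G_\ell$ be the fraction (17) terminated by $\tilde G_{M+1}=\zeta$, and fix a large $\ell_0$. The fixed points for $\ell_0\le\ell\le M$ trace a path of length $O(\ell_0^{-2})+o(1)$ that ends near $\zeta$. By the triangle inequality, all these $\tilde G_\ell$ lie within a distance $O(\ell_0^{-2})+o(1)$ of $\zeta$.

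Compare this with the infinite fraction that has couplings $\alpha_\ell$ and a constant damping $\gamma'>0$. Its value does not depend on how it is terminated, by Eq. (D1) below. As $\gamma'\to0$, the same estimate holds for its tail at $\ell_0$. The first $\ell_0-1$ steps of the two fractions have the same limit. Since $\ell_0$ is arbitrary, the two fractions have the same limit.

The $\alpha_\ell$ are the recurrence coefficients of the polynomials orthogonal on $[-1,1]$ with weight $1-y^2$. By Markov's theorem [19], the infinite fraction equals

$$
\frac34\int_{-1}^1\frac{(1-y^2)\,dy}{\gamma'-i(x-y)}.
$$

Therefore $\tilde G_1$ converges, and ${\rm Re}\,\tilde G_1\to\frac{3\pi}4(1-x^2)$.

**The full fraction.** We now use a version of the nested-circle argument [19]. The quantity

$$
\Xi_\ell=\frac{{\rm Re}\,G_\ell\;{\rm Re}\,\tilde G_\ell}{|G_\ell-\tilde G_\ell|^2}
$$

is a decreasing function of the hyperbolic distance. It is unchanged by inversion, by positive scaling and by imaginary shifts. With $h_\ell=b_\ell^2G_{\ell+1}$ and $\tilde h_\ell=b_\ell^2\tilde G_{\ell+1}$, the real shift $\gamma_\ell$ gives

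$$
\Xi_\ell\ge\Xi_{\ell+1}+\frac{\gamma_\ell\,{\rm Re}\,\tilde h_\ell}{|h_\ell-\tilde h_\ell|^2}. \tag{D1}
$$

For $\ell_0\le\ell\le M$, the $\tilde h_\ell$ stay in a compact subset of the half-plane. Moreover, $|h_\ell|\ge2$ implies $|G_\ell|\le1$, and hence $|h_{\ell-1}|\le1$. So at least every second increment in Eq. (D1) exceeds $\gamma_\ell/C$, and

$$
\Xi_1\ge\varepsilon M^3/C\to\infty .
$$

Thus $G_1-\tilde G_1\to0$, and restoring the units gives Eq. (19). Finally, $\int{\rm Re}\,G_1\,dx=\pi$, which is also the integral of the limit $\frac{3\pi}4(1-x^2)$ over $|x|<1$. The parabola therefore carries the whole weight.
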